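\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\mXY{\mathfrak m_{\mathrm{XY}}}
\newcommand\mH{\mathfrak m_{\mathrm{Height}}}

\title{Folding the BKT transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lammers proved that the XY model on the square lattice has twice the correlation length of its dual height function, so that the two models have the same transition point. We give a short proof of this identity which uses no loop or random walk representation. The height covariance is a sum of correlations of the observable $\sin(\theta_x-\theta_{x'})$, where $x'$ is the mirror image of $x$. Folding the lattice along the mirror shows that these correlations are nonnegative, and that $x$ can be moved at a bounded cost per step. Far from the mirror, they converge to half the square of the two-point function. The argument also covers the Villain model.
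\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

The XY model on $\Z^2$ at inverse temperature $\beta$ is dual to an integer-valued height function on the faces of $\Z^2$. Each of the two models has two phases.
\begin{itemize}
\item \textbf{XY model.} Spin correlations decay either exponentially or as a power of the distance. The second phase is the \emph{Berezinskii--Kosterlitz--Thouless (BKT) regime}.
\item \textbf{Height function.} The variance of a height is either bounded in the size of the domain (\emph{localisation}) or unbounded (\emph{delocalisation}).
\end{itemize}
The \emph{mass} $\mathfrak m$ of either model is the exponential rate at which its correlations decay, and the \emph{correlation length} is $\xi:=1/\mathfrak m\in[0,\infty]$. We give a new proof of the following theorem of Lammers~\cite{Lam23}.

\begin{maintheorem}\label{thm:XY}
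For every $\beta\in[0,\infty)$,
\[
\xi_{\mathrm{XY}}(\beta)=2\,\xi_{\mathrm{Height}}(\beta).
\]
Consequently, the height function is delocalised exactly when the XY model is in the BKT regime.
\end{maintheorem}

It is remarked in~\cite{Lam23} that the original argument adapts to other lattices, and to masses measured in other directions. We do not treat these variants, since our argument uses two perpendicular reflections.

Subsection~\ref{ss:background} discusses earlier work. Subsections~\ref{ss:def} and~\ref{ss:ext} contain the definitions and all the results that we quote. Subsection~\ref{ss:overview} summarises the proof, and Subsection~\ref{ss:villain} states the analogue for the Villain model.

\subsection{Background and historical context}\label{ss:background}

The transition was predicted by Berezinskii~\cite{Ber71} and by Kosterlitz and Thouless~\cite{KT73}. Fr\"ohlich and Spencer~\cite{FS81} established it, and the dual height function already plays a central role in their work. Van Engelenburg and Lis~\cite{EL23} and Aizenman, Harel, Peled, and Shapiro~\cite{AHPS} later showed that delocalisation forces slow decay of spin correlations.

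The converse, and the identity between the masses, are due to Lammers~\cite{Lam23}. His proof represents the XY model by a Poisson process of directed edges. Exploring this process produces random walks, and erasing their loops produces cycles which encode the height covariance. A long cycle is then built by gluing crossings of strips. The proof also uses a description of the height mass through the signs of the heights, taken from~\cite{Lam22}. Durand and Lammers~\cite{DL26} have since identified the XY mass with a derivative of the surface tension; they quote the identity between the masses from~\cite{Lam23}.

The work closest to ours is a second article of van Engelenburg and Lis~\cite{EL25}. They observed that duality turns the covariance of two height gradients into a local spin correlation. Combining this with reflection positivity and classical correlation inequalities, they obtained a short proof that delocalisation implies the BKT regime. We start from their identity. Together with a classical four-point inequality (compare~\cite{Bri77}), it gives $\mH\geq2\mXY$ at once, and we regard this half of Theorem~\ref{thm:XY} as essentially known. Our contribution is the proof of the opposite inequality.

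\subsection{Definitions of the two models}\label{ss:def}

Write
\[
w(t):=e^{\beta\cos t}=\sum_{j\in\Z}\hat w(j)e^{\mathrm ijt},
\qquad
\hat w(j)=\sum_{p,q\geq0:\ p-q=j}\frac{(\beta/2)^{p+q}}{p!\,q!}.
\]
A \emph{box} is a finite rectangle in $\Z^2$ with its nearest-neighbour edges, and $\Lambda_n:=[-n,n]^2\cap\Z^2$.

\subsubsection*{The XY model}
On a finite graph $\Lambda$, let $\langle\cdot\rangle_\Lambda$ denote expectation for the law on angles $\theta\in(\R/2\pi\Z)^\Lambda$ with density
\[
\frac1{Z_\Lambda}\prod_{uv}w(\theta_u-\theta_v)
\]
with respect to the uniform probability measure. The product runs over the edges. Let $\langle\cdot\rangle$ be the limit of $\langle\cdot\rangle_{\Lambda_n}$. Set $G(x,y):=\langle\cos(\theta_x-\theta_y)\rangle$ and $G(k):=G((0,0),(0,k))$. The mass is
\[
\mXY:=\lim_{k\to\infty}-\frac1k\log G(k).
\]

\subsubsection*{The dual height function}
Label each face of $\Z^2$ by its lower-left corner. A height function on a box $\Lambda$ assigns an integer $h_a$ to each face $a$, and vanishes except on the inner faces of $\Lambda$. Orient the edges of $\Lambda$, and let $\nabla_eh$ be the height to the left of $e$ minus the height to its right. Let $\E_\Lambda$ denote expectation for the law proportional to $\prod_e\hat w(\nabla_eh)$. By the formula for $\hat w$, this is the law of the winding function of the sourceless random current, which is the definition used in~\cite{Lam23}. Set
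\[
K(k):=\lim_{n\to\infty}\E_{\Lambda_n}[h_{(0,0)}h_{(0,k)}]\in[0,\infty],
\qquad
\mH:=\lim_{k\to\infty}-\frac1k\log(K(k)\wedge1).
\]
The existence of the last limit will follow from our proof. At $\beta=0$ both masses are infinite, so we assume from now on that $\beta>0$.

\subsection{External ingredients}\label{ss:ext}

\subsubsection*{The XY model}
We use three classical facts. Write $X_u:=\cos\theta_u$ and $Y_u:=\sin\theta_u$.
\begin{itemize}
\item \textbf{Ginibre's inequality~\cite{Gin70}.} On any finite graph and for any $p,q\in\Z^\Lambda$,
\begin{equation}\label{eq:Gin}
\langle\cos(p\cdot\theta)\cos(q\cdot\theta)\rangle_\Lambda
\geq\langle\cos(p\cdot\theta)\rangle_\Lambda\langle\cos(q\cdot\theta)\rangle_\Lambda.
\end{equation}
Hence $\langle\cos(p\cdot\theta)\rangle_\Lambda$ increases with $\Lambda$. The limit $\langle\cdot\rangle$ therefore exists along any exhausting sequence of boxes and has the symmetries of $\Z^2$. Moreover, $G(k)$ is positive and supermultiplicative~\cite{EL23}, so that $\mXY$ is well defined and $G(k)\leq e^{-\mXY k}$.

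\item \textbf{The four-point inequality~\cite{Mon75,KPV76,Dun76}.} On any finite graph and for distinct vertices $a,b,u,v$,
\begin{equation}\label{eq:four}
0\leq\langle X_aX_bY_uY_v\rangle_\Lambda
\leq\langle X_aX_b\rangle_\Lambda\langle Y_uY_v\rangle_\Lambda.
\end{equation}
The lower bound follows by expanding the exponential. For the upper bound, see also \cite[Theorem~1.1]{BLU17}; we recall a short proof at the end of Section~\ref{sec:four}.

\item \textbf{Absence of long-range order~\cite{MS77}.} We have $G(x,y)\to0$ as $|x-y|\to\infty$.
\end{itemize}

\subsubsection*{The dual height function}
The covariance $\E_\Lambda[h_ah_b]$ is nonnegative and nondecreasing in the box $\Lambda$; see~\cite{LO24} and~\cite[Lemma~4.1]{Lam22}. This is why $K(k)$ is well defined. We use it only to replace $\Lambda_n$ by a slightly different box in that definition.

As in~\cite{Lam23}, the second sentence of Theorem~\ref{thm:XY} follows from the first through the known description of the phases below. It plays no role in the proof of the identity.

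\begin{theorem*}[\cite{EL23}, \cite{Lam22}]
We have $\mXY=0$ if and only if $G(k)$ is bounded below by a power of $k$. We have $\mH=0$ if and only if $K(0)=\infty$.
\end{theorem*}

\subsection{Innovations and proof overview}\label{ss:overview}

Let $x':=(1-x_1,x_2)$ be the image of $x=(x_1,x_2)$ in the vertical \emph{mirror} $\{\frac12\}\times\R$. The proof concerns the quantities
\[
S_x:=\sin(\theta_x-\theta_{x'}),
\qquad
f_d(k):=\langle S_{(d,0)}S_{(d,k)}\rangle
\qquad(d\geq1,\ k\geq0).
\]

\textbf{Part~\ref{part:one} (Sections~\ref{sec:cov}--\ref{sec:four})} establishes three properties.
\begin{enumerate}
\item \textbf{At the mirror,} the correlations of $S$ sum to the height covariance.
\item \textbf{Moving away from the mirror} has a bounded cost per step: $f_1(k)\geq c^{2d}f_d(k)\geq0$, with $c>0$ independent of $k\geq1$.
\item \textbf{Far from the mirror,} the two halves of the lattice decouple: for each $k\geq1$, $f_d(k)$ tends to $\frac12G(k)^2$, which is also an upper bound. This square is the source of the factor two.
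\end{enumerate}

\textbf{Part~\ref{part:two} (Sections~\ref{sec:lower}--\ref{sec:villain})} deduces the theorems. The third property holds at fixed $k$, whereas the mass concerns $k\to\infty$ at fixed $d$. Reflection positivity allows us to exchange these limits, because it turns a lower bound on $f_d$ at one distance into a lower bound at larger distances. The order of the argument is therefore: fix a distance, choose $d$, and let $k\to\infty$. The factor $c^{2d}$ then has no effect on the rate.

The new step is the second property, whose proof combines familiar devices. Half-sums and half-differences of angles are due to Ginibre~\cite{Gin70}. Pairing a spin with its mirror image is the idea behind the inequalities of~\cite{MM77,Heg77,Sch77}. Conditioning on absolute values to obtain Ising spins appears in~\cite{KPV76}. Our use of reflection positivity is standard~\cite{FILS78}. The general principle that a positivity property lets one simple observable control the decay of others goes back at least to Simon~\cite{Sim73}.

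\subsection{Extension to the Villain model}\label{ss:villain}

Replacing $\hat w(j)$ by $e^{-j^2/(2\beta)}$ in Subsection~\ref{ss:def} defines the Villain model and its dual, the discrete Gaussian model. At $\beta=0$ we set $w\equiv1$. The following result is also due to Lammers~\cite{Lam23}; we prove it in Section~\ref{sec:villain}.

\begin{maintheorem}\label{thm:Villain}
For every $\beta\in[0,\infty)$, we have $\xi_{\mathrm{Villain}}(\beta)=2\,\xi_{\mathrm{Gauss}}(\beta)$. Consequently, the discrete Gaussian model is delocalised exactly when the Villain model is in the BKT regime.
\end{maintheorem}

\part{The mirror observable}\label{part:one}

\section{The covariance identity}\label{sec:cov}

We work in the box $B_n$, whose right half is $H_n$:
\[
B_n:=\{1-n,\dots,n\}\times\{-n,\dots,n\},
\qquad
H_n:=\{1,\dots,n\}\times\{-n,\dots,n\}.
\]
This box is symmetric in the mirror and in the horizontal axis. We abbreviate the subscript $B_n$ to $n$. Since $\Lambda_{n-1}\subset B_n\subset\Lambda_n$, the covariance $K_n(k):=\E_n[h_{(0,0)}h_{(0,k)}]$ converges to $K(k)$.

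The following lemma is a special case of~\cite[Lemma~2.2]{EL25}.

\begin{lemma}[Covariance identity]\label{lem:cov}
For $0\leq k<n$,
\[
K_n(k)=\beta^2\sum_{i=-n}^{0}\ \sum_{j=k+1}^{n}\langle S_{(1,i)}S_{(1,j)}\rangle_n.
\]
\end{lemma}

\begin{proof}
Expand each factor of $\prod_{uv}w(\theta_u-\theta_v)$ in its Fourier series and integrate over $\theta$. The terms which survive are indexed by the divergence-free integer flows on $B_n$, and these are exactly the gradients of height functions. Thus $Z_n=\sum_h\prod_e\hat w(\nabla_eh)$.

Let $e_j$ be the edge from $(0,j)$ to $(1,j)$, so that $\nabla_{e_j}h=h_{(0,j)}-h_{(0,j-1)}$. Repeat the computation with $w$ replaced by its derivative $w'$ on two distinct edges $e_i$ and $e_j$. On the spin side, this inserts $\beta S_{(1,i)}$ and $\beta S_{(1,j)}$. On the Fourier side, it inserts $\mathrm i\nabla_{e_i}h$ and $\mathrm i\nabla_{e_j}h$. Hence
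\[
\beta^2\langle S_{(1,i)}S_{(1,j)}\rangle_n=-\E_n[\nabla_{e_i}h\,\nabla_{e_j}h].
\]
Finally, $h$ vanishes outside the box, so $h_{(0,0)}=\sum_{i=-n}^0\nabla_{e_i}h$ and $h_{(0,k)}=-\sum_{j=k+1}^n\nabla_{e_j}h$.
\end{proof}

\section{The folding estimate}\label{sec:fold}

\subsection{The folded model}

Let $(\phi_u,\psi_u)_{u\in H_n}$ be independent uniform angles, and put
\[
\theta_u:=\phi_u+\psi_u,
\qquad
\theta_{u'}:=\phi_u-\psi_u.
\]
Then $\theta$ is uniform on $(\R/2\pi\Z)^{B_n}$, and $S_u=2\cos\psi_u\sin\psi_u$. Grouping each edge of $H_n$ with its mirror image, we write the Gibbs weight as $M\prod_{uv\subset H_n}W_{uv}$, where
\[
M:=\prod_{u\in H_n:\ u_1=1}w(2\psi_u),
\qquad
W_{uv}:=w(\theta_u-\theta_v)\,w(\theta_{u'}-\theta_{v'})
=e^{2\beta\cos(\phi_u-\phi_v)\cos(\psi_u-\psi_v)}.
\]

An angle $\alpha$ is described by its \emph{reduced angle} $\arccos|\cos\alpha|\in[0,\pi/2]$ and the signs of $\cos\alpha$ and $\sin\alpha$. If $\alpha$ is uniform, these three variables are independent and uniform. Let $r=(r_u)_{u\in H_n}$ collect the reduced angles of all the $\phi_u$ and $\psi_u$, and let $\varepsilon$ collect all the signs. Then $M$ and $|S_u|$ depend only on $r$, while the sign $s_u$ of $S_u$ is a product of two coordinates of $\varepsilon$.

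A \emph{monomial} is a product, possibly empty, of coordinates of $\varepsilon$. For two functions of $\varepsilon$, write $P\succeq Q$ if $P-Q$ is a linear combination of monomials with nonnegative coefficients. We use two properties of this order.
\begin{itemize}
\item If $P_1\succeq Q_1\succeq0$ and $P_2\succeq Q_2\succeq0$, then $P_1P_2\succeq Q_1Q_2$.
\item If $P\succeq Q$, then $\E_\varepsilon[P]\geq\E_\varepsilon[Q]$, because every monomial has mean $0$ or $1$.
\end{itemize}
We write $W_{uv}(r)$ for the edge weight at fixed $r$, viewed as a function of $\varepsilon$. Call $r_u$ \emph{central} if both of its reduced angles lie in $[\pi/6,\pi/3]$. The cosines and sines of $\phi_u$ and $\psi_u$ are then at least $\frac12$ in absolute value.

\begin{lemma}[Edge weights]\label{lem:edge}
There is $\kappa\in(0,1]$, depending only on $\beta$, such that for every edge $uv$ of $H_n$ and all $r,\tilde r$:
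\begin{enumerate}
\item[(a)] $W_{uv}(r)\succeq0$;
\item[(b)] if at each of $u$ and $v$ the value of $\tilde r$ is central or equal to that of $r$, then $W_{uv}(\tilde r)\succeq\kappa\,W_{uv}(r)$;
\item[(c)] if $\tilde r_u$ and $\tilde r_v$ are both central, then $W_{uv}(\tilde r)\succeq\kappa\,s_us_v\,W_{uv}(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex, define
\[
(t^1,t^2,t^3,t^4):=(\cos\phi\cos\psi,\ \cos\phi\sin\psi,\ \sin\phi\cos\psi,\ \sin\phi\sin\psi).
\]
Then $\cos(\phi_u-\phi_v)\cos(\psi_u-\psi_v)=\sum_it_u^it_v^i$. Let $\chi_i$ be the sign of $t_u^it_v^i$, which is a monomial, and let $J_i:=2\beta|t_u^it_v^i|\in[0,2\beta]$. We obtain
\[
W_{uv}(r)=\prod_{i=1}^4(\cosh J_i+\chi_i\sinh J_i),
\]
which proves (a).

Let $\tilde J_i$ be the value of $J_i$ at $\tilde r$, and set $\delta:=e^{-2\beta}(1\wedge\beta)/16$. For $J\in[0,2\beta]$ we have $1\leq\cosh J\leq e^{2\beta}$ and $J\leq\sinh J\leq e^{2\beta}J$. Also, $|t^i|\leq1$ at every vertex and $|t^i|\geq\frac14$ at a central one.

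In case (b), we have $\tilde J_i\geq J_i/16$. Therefore $\cosh\tilde J_i\geq\delta\cosh J_i$ and $\sinh\tilde J_i\geq\delta\sinh J_i$. Multiplying the four factors gives (b) with $\kappa=\delta^4$.

In case (c), we have in addition $\tilde J_i\geq\beta/8$. Therefore $\sinh\tilde J_i\geq\delta\cosh J_i$ and $\cosh\tilde J_i\geq\delta\sinh J_i$, which gives
\[
\cosh\tilde J_i+\chi_i\sinh\tilde J_i\succeq\delta\,\chi_i\,(\cosh J_i+\chi_i\sinh J_i).
\]
Use this bound for $i=1,2$, and the bound from case (b) for $i=3,4$. Since $\chi_1\chi_2=s_us_v$, we obtain (c).
\end{proof}

\subsection{Moving the observable}

\begin{lemma}[Folding estimate]\label{lem:fold}
There is $c\in(0,1]$, depending only on $\beta$, with the following property. For all $n$ and all $x,y\in H_n$, we have $\langle S_xS_y\rangle_n\geq0$. If $z\in H_n$ is a neighbour of $x$ and $y\notin\{x,z\}$, then
\[
\langle S_xS_y\rangle_n\geq c\,\langle S_zS_y\rangle_n.
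\]
In particular,
\begin{equation}\label{eq:move}
f_1(k)\geq c^{2d}f_d(k)\qquad\text{for all }d,k\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Averaging over the signs first, we get
\begin{equation}\label{eq:rep}
Z_n\langle S_xS_y\rangle_n=\E_r[F_{xy}(r)],
\qquad
F_{xy}(r):=M\,|S_x|\,|S_y|\ \E_\varepsilon\Big[s_xs_y\prod_{uv}W_{uv}(r)\Big].
\end{equation}
By Lemma~\ref{lem:edge}(a), $F_{xy}\geq0$. This proves the first claim.

Obtain $\tilde r$ from $r$ by resampling $r_x$ and $r_z$ independently, so that $\tilde r$ has the same law as $r$. Let $\mathcal C$ be the event that $\tilde r_x$ and $\tilde r_z$ are both central. It has probability $3^{-4}$ and is independent of $r$.

Suppose that $\mathcal C$ occurs. Apply Lemma~\ref{lem:edge}(c) to the edge $xz$, and Lemma~\ref{lem:edge}(b) to the other edges meeting $x$ or $z$, of which there are at most six. The remaining edge weights are unchanged. After multiplying by $s_xs_y$, we find
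\[
s_xs_y\prod_{uv}W_{uv}(\tilde r)\succeq\kappa^7\,s_zs_y\prod_{uv}W_{uv}(r).
\]
At most two factors of $M$ change, so $M(\tilde r)\geq(\min w/\max w)^2M(r)$. Furthermore, $|S_x|(\tilde r)\geq\frac12\geq\frac12|S_z|(r)$, and $|S_y|$ is unchanged.

Since $F_{xy}\geq0$ also when $\mathcal C$ fails, we have in all cases
\[
F_{xy}(\tilde r)\geq\tfrac12\kappa^7(\min w/\max w)^2\ \mathbf 1_{\mathcal C}\,F_{zy}(r).
\]
Taking expectations proves the second claim.

For~\eqref{eq:move}, move one point from $(1,0)$ to $(d,0)$ and then the other from $(1,k)$ to $(d,k)$, each along its own row. This takes $2(d-1)$ steps. Then let $n\to\infty$.
\end{proof}

\section{The four-point estimate}\label{sec:four}

\begin{lemma}[Four-point estimate]\label{lem:four}
For distinct $x,y\in H_n$, we have $\langle S_xS_y\rangle_n\leq\frac12G(x,y)^2$. Moreover, for each $k\geq1$,
\[
\lim_{d\to\infty}f_d(k)=\tfrac12G(k)^2.
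\]
\end{lemma}

\begin{proof}
Write $[ab|uv]$ for the expectation of $X_aX_bY_uY_v$, in finite or infinite volume. The measure is invariant under rotations and reflections of all the spins. Hence $[ab|uv]=[uv|ab]$, and each of $X_aX_b$ and $Y_aY_b$ has half the mean of $\cos(\theta_a-\theta_b)$. By~\eqref{eq:four} and monotonicity in the domain,
\begin{equation}\label{eq:bracket}
0\leq[ab|uv]\leq\tfrac14G(a,b)G(u,v).
\end{equation}
Since $S_x=Y_xX_{x'}-X_xY_{x'}$, the expectation of $S_xS_y$ equals
\begin{equation}\label{eq:SS}
2[xy|x'y']-2[xy'|x'y].
\end{equation}
As $G(x',y')=G(x,y)$, the first claim follows from~\eqref{eq:bracket}.

Now work in infinite volume, with $x=(d,0)$ and $y=(d,k)$. A rotation by $\pi/4$ replaces $X$ by $(X+Y)/\sqrt2$. Make this replacement in $\langle X_xX_yX_{x'}X_{y'}\rangle$ and expand. The terms which are odd in $Y$ have mean zero, and rearranging the others gives
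\[
\langle X_xX_yX_{x'}X_{y'}\rangle=[xy|x'y']+[xx'|yy']+[xy'|x'y].
\]
By Ginibre's inequality~\eqref{eq:Gin},
\begin{align*}
G(k)^2&\leq\langle(X_xX_y+Y_xY_y)(X_{x'}X_{y'}+Y_{x'}Y_{y'})\rangle\\
&=4[xy|x'y']+2[xx'|yy']+2[xy'|x'y].
\end{align*}
Substituting this into~\eqref{eq:SS} yields
\[
\tfrac12G(k)^2-[xx'|yy']-3[xy'|x'y]\leq f_d(k)\leq\tfrac12G(k)^2.
\]
Both brackets tend to zero as $d\to\infty$, by~\eqref{eq:bracket} and the absence of long-range order.
\end{proof}

\begin{remark*}
The upper bound in~\eqref{eq:four} can be proved by the same change of variables. Write two independent copies of the model as $\phi+\psi$ and $\phi-\psi$, and mark the second copy with a prime. Their joint weight is $\prod_{uv}W_{uv}$, and
\[
(X'_aX'_b-X_aX_b)(Y_uY_v-Y'_uY'_v)=4(t^1_at^4_b+t^4_at^1_b)(t^2_ut^3_v+t^3_ut^2_v)\succeq0.
\]
The left side thus has nonnegative expectation, which is the desired inequality.
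\end{remark*}

\part{Derivation of the inequalities}\label{part:two}

\section{Lower bound on the height function correlation length}\label{sec:lower}

\begin{lemma}[Reflection positivity]\label{lem:RP}
For $d\geq1$ and $1\leq N\leq\ell$, we have $f_d(2\ell)\geq f_d(2N)^{\ell/N}$.
\end{lemma}

\begin{proof}
In $B_n$, condition on the spins in row $0$. The upper and lower halves are then independent, and their laws are reflections of one another. The variable $S_{(d,j)}$ depends only on row $j$. Hence $S_{(d,j)}$ and $S_{(d,-j)}$ have the same conditional expectation $g_j$, and
\[
\langle S_{(d,-i)}S_{(d,j)}\rangle_n=\langle g_ig_j\rangle_n\qquad(i,j\geq0).
\]
Apply the Cauchy--Schwarz inequality and let $n\to\infty$. By translation invariance, we get $f_d(i+j)^2\leq f_d(2i)f_d(2j)$.

The nonnegative sequence $a_j:=f_d(2j)$ therefore satisfies $a_j^2\leq a_{j-1}a_{j+1}$ for $j\geq1$. If $a_N=0$, there is nothing to prove. Otherwise all its terms are positive, and $j\mapsto\log a_j$ is convex. Since $\log a_0\leq0$, convexity gives $\log a_N\leq\frac N\ell\log a_\ell$.
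\end{proof}

\begin{proposition}\label{prop:lower}
We have $\limsup_{k\to\infty}-\frac1k\log(K(k)\wedge1)\leq2\mXY$.
\end{proposition}

\begin{proof}
Fix $N\geq1$. By Lemma~\ref{lem:four}, we may fix $d$ such that $f_d(2N)\geq\frac14G(2N)^2$. Let $k\geq2N$, and set $\ell:=\lfloor k/2\rfloor+1$, so that $2\ell>k$.

All terms of the sum in Lemma~\ref{lem:cov} are nonnegative, by Lemma~\ref{lem:fold}. Keep only the term $(i,j)=(0,2\ell)$ and let $n\to\infty$. Using~\eqref{eq:move} and Lemma~\ref{lem:RP}, we obtain
\[
K(k)\geq\beta^2f_1(2\ell)\geq\beta^2c^{2d}f_d(2\ell)
\geq\beta^2c^{2d}\big(\tfrac14G(2N)^2\big)^{\ell/N}.
\]
The right side is smaller than $1$ for large $k$, and $\ell/k\to\frac12$. Therefore
\[
\limsup_{k\to\infty}-\frac1k\log(K(k)\wedge1)\leq-\frac1{2N}\log\big(\tfrac14G(2N)^2\big).
\]
The right side of this inequality tends to $2\mXY$ as $N\to\infty$.
\end{proof}

\section{Lower bound on the XY model correlation length}\label{sec:upper}

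\begin{proposition}\label{prop:upper}
We have $\liminf_{k\to\infty}-\frac1k\log(K(k)\wedge1)\geq2\mXY$.
\end{proposition}

\begin{proof}
This is trivial if $\mXY=0$. Otherwise, Lemmas~\ref{lem:cov} and~\ref{lem:four} give
\[
K(k)\leq\frac{\beta^2}2\sum_{i\leq0}\sum_{j>k}G(j-i)^2
\leq\frac{\beta^2}2\cdot\frac{e^{-2\mXY(k+1)}}{(1-e^{-2\mXY})^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:XY}]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, the limit defining $\mH$ exists and equals $2\mXY$. In particular, the two masses vanish together, and the statement about the phases follows from the theorem quoted in Subsection~\ref{ss:ext}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Villain}}\label{sec:villain}

The external ingredients remain valid. On a finite graph, the Villain model is the limit as $L\to\infty$ of the XY model at inverse temperature $L\beta$ on the graph with each edge divided into $L$ edges~\cite{AHPS}. Thus~\eqref{eq:Gin}, \eqref{eq:four}, and the consequences of Ginibre's inequality carry over. The two-point function tends to zero by~\cite{GV14}. The quoted results on height functions include the discrete Gaussian model~\cite{LO24,Lam22}.

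Apart from these ingredients, we used the explicit form of $w$ only in Lemmas~\ref{lem:edge} and~\ref{lem:cov}. We adapt both using Jacobi's triple product. With $q:=e^{-1/(2\beta)}$ and a constant $C>0$, it reads
\[
w(t)=C\prod_{j\geq1}(1+\gamma_j\cos t),
\qquad
\gamma_j:=\frac{2q^{2j-1}}{1+q^{4j-2}}\in(0,1),
\qquad
\sum_j\gamma_j<\infty.
\]

\subsubsection*{The edge weights}
Put
\[
(p_1,p_2,p_3,p_4):=(\cos\phi_u\cos\phi_v,\ \sin\phi_u\sin\phi_v,\ \cos\psi_u\cos\psi_v,\ \sin\psi_u\sin\psi_v).
\]
Then $U:=p_1+p_2=\cos(\phi_u-\phi_v)$ and $V:=p_3+p_4=\cos(\psi_u-\psi_v)$. Since $\cos(a+b)\cos(a-b)=\cos^2a+\cos^2b-1$, we have
\[
W_{uv}=C^2\prod_{j\geq1}\big(1-\gamma_j^2+2\gamma_jUV+\gamma_j^2(U^2+V^2)\big).
\]
This is a power series in $p_1,\dots,p_4$ with nonnegative summable coefficients, and all its terms have even total degree. Grouping the terms by the parities of their exponents gives
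\[
W_{uv}(r)=\sum_{A\subset\{1,2,3,4\},\ |A|\text{ even}}b_A(r)\prod_{i\in A}p_i,
\]
where $b_A$ is a power series in the $p_i^2$ with nonnegative coefficients. This proves Lemma~\ref{lem:edge}(a).

Each $b_A$ is bounded above by the sum of its coefficients and below by its constant term. The constant term is positive, because each of $1$, $UV$, $U^2$, $V^2$, and $U^2V^2$ occurs in the product with a positive coefficient. Hence the coefficient in $W_{uv}(r)$ of the monomial $\chi_A:=\operatorname{sign}\prod_{i\in A}p_i$ is comparable to $\prod_{i\in A}|p_i|$, with constants depending only on $\beta$.

In case (b), we have $|\tilde p_i|\geq|p_i|/4$ for each $i$, and the claim follows. In case (c), we have $|\tilde p_i|\geq\frac14$. The eight coefficients of $W_{uv}(\tilde r)$ are then bounded below by a positive constant, while those of $W_{uv}(r)$ are bounded above. Multiplication by $s_us_v=\chi_{\{3,4\}}$ permutes the eight monomials $\chi_A$, so the claim follows again. Thus Lemma~\ref{lem:edge} holds, and with it Lemma~\ref{lem:fold}.

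\subsubsection*{The covariance identity}
We now have $-w'(t)/w(t)=\lambda(t)\sin t$, where
\[
\lambda(t):=\sum_{j\geq1}\frac{\gamma_j}{1+\gamma_j\cos t}
\]
lies between two positive constants. The proof of Lemma~\ref{lem:cov} gives the same formula with each $\beta S_x$ replaced by $\lambda(2\psi_x)S_x$. The factor $\lambda(2\psi_x)$ depends only on $r$, and the integrand $F_{xy}$ in~\eqref{eq:rep} is nonnegative. Consequently,
\[
(\min\lambda)^2\langle S_xS_y\rangle_n
\leq\langle\lambda(2\psi_x)S_x\,\lambda(2\psi_y)S_y\rangle_n
\leq(\max\lambda)^2\langle S_xS_y\rangle_n.
\]
Lemma~\ref{lem:cov} therefore holds up to positive multiplicative constants. This is all that Sections~\ref{sec:lower} and~\ref{sec:upper} require, and Theorem~\ref{thm:Villain} follows.\qed

\end{document}
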